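\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ind}{\operatorname{ind}}

\title{Finite-dimensional attractors for beams and plates with degenerate damping up to the cubic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

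\begin{document}
\maketitle

\begin{abstract}
We consider semilinear beams and plates with three degenerate dampings of order $2q+1\in[2,3]$: the nonlocal energy damping, the averaged damping $\gamma\|u_t\|^{2q}u_t$, and the friction $\gamma|u_t|^{2q}u_t$. In the last two cases the linearized equation is undamped at every equilibrium, so the usual methods for bounding the dimension of an attractor do not apply. We prove that the global attractor nevertheless has finite fractal dimension for almost every foundation stiffness and almost every load, on any smooth domain and for any $\gamma>0$. This includes the classical cubic friction $\gamma u_t^3$. For the energy damping the conclusion holds for almost every stiffness and every load. The proof replaces contraction by averaging, under a summability condition on three-wave small divisors that requires no separation of eigenvalues.
\end{abstract}

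\noindent{\bf 2020 MSC:} 35B41; 35B34; 35L76; 37L30; 74K20.

{\footnotesize\tableofcontents}

\section{Introduction}

This article studies the dimension of the global attractor of
\begin{equation}\label{P}
\left\{\begin{array}{l}
u_{tt}+\kappa Au+A_1u+f(u)+D(u,u_t)=h,\quad t>0,\medskip\\
u(0)=u_0,\quad u_t(0)=u_1.
\end{array}\right.
\end{equation}
Here $A=-\Delta$ and $A_1=\Delta^2$ act on a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\in\{1,2\}$, with clamped or hinged boundary. Moreover $\kappa\ge0$, $f$ is a smooth source, $h\in L^2(\Omega)$ is a load, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. The damping is one of the following:
\begin{enumerate}[label=(\textbf{D.\arabic*})]
\item\label{D1} the energy damping $D=\gamma\big(\|A^\alpha u\|^2+\|u_t\|^2\big)^qu_t$, with $\alpha\in[0,1]$;
\item\label{D2} the averaged damping $D=\gamma\|u_t\|^{2q}u_t$;
\item\label{D3} the friction $D=\gamma|u_t|^{2q}u_t$.
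\end{enumerate}
Throughout, $\gamma>0$ is arbitrary and $\frac12\le q\le1$.

Call an equilibrium \emph{undamped} if the linearization of $D$ vanishes there. At such a point the linearized problem has infinitely many eigenvalues on the imaginary axis. Volume contraction and quasi-stability both need uniform contraction in all but finitely many directions, so neither is available. We describe below what is known in each case and what we prove.

\subsection{Degeneracy at one point: case \ref{D1}}

Gomes Tavares, Jorge Silva, Narciso and Vicente \cite{GJNV} constructed a compact global attractor for $\alpha<1$ and estimated its Kolmogorov entropy. They left the finiteness of its dimension open \cite[Subsection 5.3]{GJNV}. Damping at the level of the full energy is studied in \cite{GJLN}.

The closest positive result that we know is due to Tang, Yan, Xu and Zhong \cite{TYXZ}. They treat the unloaded three-dimensional wave equation with damping $(\|\nabla u\|^{2q}+\|u_t\|^{2q})u_t$, $\frac12<q<1$, and prove finite dimensionality under hypotheses which make the origin stable and force $f''(0)=0$. For beams and plates we obtain the following, in Theorem \ref{thm-generic}.
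\begin{enumerate}
\item Replace $f(u)$ by $f(u)+\mu u$. For almost every $\mu$ and every load, the attractor has finite fractal dimension.
\item The endpoint $q=1$ is included, the origin may be a saddle, and $f''(0)$ is arbitrary. No condition is imposed on the other equilibria.
\end{enumerate}
The difficulty lies in the case $h=0$, because otherwise no equilibrium is undamped.

\subsection{Degeneracy at every equilibrium: cases \ref{D2} and \ref{D3}}

These cases are our main concern. Compact attractors are known to exist; see \cite{ZZZ,GJNV} for averaged damping and \cite{CL08,CL10} for friction $g(u_t)$. The finite-dimensionality theorems of Chueshov and Lasiecka require $g'(0)>0$. Those for nonlocal damping likewise require a coefficient that is positive at rest \cite{LRR,ZLZM}. We know of no published bound on the fractal dimension of a nontrivial attractor for \ref{D2} or \ref{D3} with a general source. Our results are these.
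\begin{enumerate}
\item The attractor has finite fractal dimension whenever the equilibria satisfy an explicit nonresonance condition (Definition \ref{def-nr} and Theorem \ref{thm-main}).
\item For $q<1$ the dimension is then bounded in terms of $q$, the number of equilibria and their Morse indices. The bound does not depend on $\gamma$.
\item The condition holds for almost every $\mu$ and, with respect to a Gaussian measure on $L^2(\Omega)$, almost every $h$ (Proposition \ref{prop-load}).
\end{enumerate}
For example, the attractor of
\[
u_{tt}+\Delta^2u+\gamma u_t^3+u^3+\mu u=h
\]
on any smooth bounded planar domain has finite fractal dimension for almost every $\mu\in\mathbb R$, almost every $h$, and all $\gamma>0$. The same holds for the vibrating string (Remark \ref{rem-string}).

\subsection{The method}

An orbit can stay near an undamped equilibrium for an arbitrarily long time $T$, oscillating with amplitude of order $t^{-1/(2q)}$. If nearby orbits separate at most polynomially in $T$, a covering argument bounds the dimension. The idea of playing slow decay against continuity of the flow comes from \cite{TYXZ}. We combine it with a decomposition of orbits as in the theory of regular attractors \cite{BV}, and with boundary data of Shilnikov type at saddles \cite{Sh}.

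The obstacle is the quadratic part of the source. For $q>\frac12$ it is larger than the damping, and Gronwall's inequality gives only the factor $\exp(CT^{1-1/(2q)})$. A normal form would divide by the numbers $\omega_j+\omega_k-\omega_l$, where $\omega_j$ are the linear frequencies. On a general planar domain these divisors may accumulate at zero, which costs derivatives.

We therefore bound a weighted \emph{sum} of inverse divisors. The stiffness $\mu$ plays the role of the mass parameter in Birkhoff normal form theory \cite{BG}, and the sum is estimated through fractional moments, a device familiar from localization theory \cite{AM}. It follows that the interaction of three free waves over a time $T$ is $O(T^\beta)$ with $\beta<\frac12$. We transfer this bound to the nonlinear flow by the dyadic argument behind the sewing lemma \cite{Gu}, used here on large time scales. For sewing in dispersive equations and its relation to normal forms, see \cite{CG,GLLO}. The whole argument takes place in the energy space.

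We do not treat $q>1$, dimensions $n\ge3$, or resonant equilibria; see Subsection \ref{sub-limits}.

\medskip
\noindent The rest of the paper is arranged as follows:
\begin{itemize}
\item[-] Section \ref{sec-setting} gives the physical background and the functional setting;
\item[-] Section \ref{sec-system} introduces the dynamical system and the nonresonance condition;
\item[-] Section \ref{sec-local} analyzes the flow near an undamped equilibrium;
\item[-] Section \ref{sec-generic} shows that nonresonance is typical;
\item[-] Section \ref{sec-main} states and proves the main theorems;
\item[-] Appendix \ref{app-A} contains a compactness proof, and Appendix \ref{app-B} states two quoted results.
\end{itemize}

\section{Physical and mathematical setting}\label{sec-setting}

\subsection{Physical background}

The function $u$ is the deflection of a beam or plate under tension $\kappa$ and static load $h$. The term $f(u)$ is the reaction of an elastic foundation, and adding $\mu u$ changes its linear stiffness. Damping laws that depend on the energy were proposed for flight structures by Balakrishnan and Taylor \cite{BT}; see \cite[Section 2]{GJNV} for the passage to \ref{D1}. In \ref{D3}, the value $q=\frac12$ gives quadratic drag. The value $q=1$ gives the first term in the Taylor series of a smooth odd friction law without a linear part.

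\subsection{Functional formulation}

Let $H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$, and let $\|\cdot\|_r$ be the $L^r$-norm. The operator $A$ is the Dirichlet Laplacian, and $A_1$ carries the conditions $u=\partial_\nu u=0$ or $u=\Delta u=0$. Set
\[
\bA=A_1+\kappa A,\qquad V=\mathcal D(\bA^{1/2}),\qquad \|u\|_V=\|\bA^{1/2}u\|,\qquad \cH=V\times H.
\]
Thus $V=H_0^2(\Omega)$ or $V=H^2(\Omega)\cap H^1_0(\Omega)$. Let $0<\sigma_1\le\sigma_2\le\cdots$ be the eigenvalues of $\bA$ and $(e_j)$ an orthonormal eigenbasis. Since $n\le2$, the inequalities of Sobolev and Agmon give:
\begin{enumerate}[label=(\textbf{P.\arabic*})]
\item\label{P1} $V$ embeds compactly in $C(\overline\Omega)$, and $\|u\|_\infty^2\le C\|u\|\,\|u\|_V$;
\item\label{P2} $\mathcal D(\bA^{1/8})$ embeds continuously in $L^4(\Omega)$;
\item\label{P3} if $g\in C^\infty(\mathbb R)$ and $g(0)=0$, then $u\mapsto g(u)$ is smooth from $V$ to $V$, and this map and its derivatives are bounded on bounded sets.
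\end{enumerate}

Let $(\lambda_j,\psi_j)$ be the orthonormal eigenpairs of $\bA$ plus a bounded real potential. Fix $x$ and apply \ref{P1} to $u=\sum_{\lambda_j\le\Lambda^2}\psi_j(x)\psi_j$, for which $u(x)=\|u\|^2$ and $\|u\|_V\le C\Lambda\|u\|$. This gives the first of the bounds
\begin{equation}\label{weyl}
\sup_x\sum_{\lambda_j\le\Lambda^2}\psi_j(x)^2\le C\Lambda,\qquad \#\{j:\lambda_j\le\Lambda^2\}\le C\Lambda,\qquad\Lambda\ge1,
\end{equation}
and the second follows by integration.

In particular $\sum\sigma_j^{-1}<\infty$. We denote by $\mathbb P$ the law of $\sum_j\sigma_j^{-1/2}X_je_j$, where the $X_j$ are independent standard normal variables. It is a Gaussian measure on $H$ with full support and Cameron--Martin space $V$.

\section{The dynamical system and its equilibria}\label{sec-system}

From now on we write
\[
p=2q\in[1,2].
\]

\begin{assumption}\label{ass}
$f\in C^\infty(\mathbb R)$, $f(0)=0$, and $\liminf_{|s|\to\infty}f(s)/s>-\sigma_1$.
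\end{assumption}

\subsection{Well-posedness and the global attractor}

Problem \eqref{P} is a locally Lipschitz perturbation of a linear group in cases \ref{D1} and \ref{D2}, and of a maximal monotone problem in case \ref{D3}. Its well-posedness in $\cH$ is standard; see \cite[Section 3]{GJNV} and \cite[Chapter 1]{CL08}. In case \ref{D3}, the velocities of approximating strong solutions converge in $L^{p+2}$ of space-time by strong monotonicity. So in all cases the energy identities hold for solutions and for their differences.

For $U=(u,u_t)$ put
\[
E(U)=\frac12\|U\|_\cH^2+\int_\Omega\int_0^{u(x)}f(s)\,ds\,dx-(h,u),\qquad \Gamma=(D(U),u_t).
\]
Then
\begin{equation}\label{energy}
E(U(t))+\int_s^t\Gamma\,d\tau=E(U(s)).
\end{equation}
By Assumption \ref{ass}, $E(U)\ge c\|U\|_\cH^2-C$. Solutions are therefore global and define a semigroup $S(t)$. For data in a bounded set,
\begin{equation}\label{lip}
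\|S(t)U-S(t)\tilde U\|_\cH\le e^{Ct}\|U-\tilde U\|_\cH.
\end{equation}
On bounded sets we have $\Gamma\ge c\|u_t\|^{p+2}$ and $\|D\|_1\le C(\|u_t\|+\Gamma^{(p+1)/(p+2)})$. Since $G=\int_t^{t+1}\Gamma$ is bounded by \eqref{energy}, it follows that
\begin{equation}\label{diss}
\Big(\int_t^{t+1}\|u_t\|^2\Big)^{1/2}+\int_t^{t+1}\|D\|_1\le CG^{1/(p+2)}.
\end{equation}

\begin{proposition}[Global Attractor]\label{prop-attr}
Under Assumption \ref{ass}, the system $(\cH,S(t))$ has a compact global attractor $\fA$.
\end{proposition}

This is essentially known \cite{CL08,GJLN,GJNV,ZZZ}. The hypotheses of those works differ slightly from ours, so a proof is included in Appendix \ref{app-A}.

\subsection{Undamped equilibria and nonresonance}

Let $\mathcal N$ be the compact set of equilibria $\bar U=(\bar u,0)$, where $\bA\bar u+f(\bar u)=h$. The set of undamped equilibria is
\[
\cZ=\mathcal N\cap\{0\}\ \text{ in case \ref{D1}},\qquad \cZ=\mathcal N\ \text{ in cases \ref{D2} and \ref{D3}}.
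\]
For any $\bar u\in V$, let $L=\bA+f'(\bar u)$ and let $\ind\bar u$ be the number of its negative eigenvalues. Write its positive eigenvalues as $\omega_j^2$, with $0<\omega_1\le\omega_2\le\cdots$. Eigenvalues are counted with multiplicity. Choose corresponding real orthonormal eigenfunctions $\phi_j$ and put
\[
c_{jkl}=\int_\Omega f''(\bar u)\,\phi_j\phi_k\phi_l\,dx.
\]

\begin{definition}[Nonresonance]\label{def-nr}
The function $\bar u$ is nonresonant for $f$ if $L$ is injective and, for some $\eta\in(0,1)$,
\begin{equation}\label{NR}
\sum_{j\le k\le l}\frac{c_{jkl}^2\,\omega_l^{1/2}}{\omega_j^2\,\omega_k^2\,|\omega_j+\omega_k-\omega_l|^{1+\eta}}<\infty.
\end{equation}
Terms with $c_{jkl}=0$ are omitted.
\end{definition}

The eigenvalues may be multiple or arbitrarily close to one another. The factor $\omega_l^{1/2}$ is needed only for the friction \ref{D3}.

\section{Technical results: near an undamped equilibrium}\label{sec-local}

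Fix $\bar U\in\cZ$ with $\bar u$ nonresonant. In this section we move $\bar U$ to the origin and write $U=(w,v)=(u-\bar u,u_t)$. Since $\bar U\in\cZ$, this does not change the formula for $D$.

Let $P_\pm$ be the spectral projections on the positive and negative spectrum of $L$. Define
\[
\cA U=(v,-Lw),\qquad |U|^2=(|L|w,w)+\|v\|^2,\qquad Q(U)=(Lw,w)+\|v\|^2.
\]
The norm $|\cdot|$ is equivalent to that of $\cH$, and $E(\bar U+U)-E(\bar U)=\frac12Q(U)+O(|U|^3)$.

If $L\psi=-s^2\psi$ with $s>0$, then $(\psi,\pm s\psi)$ are orthogonal eigenvectors of $\cA$ with eigenvalues $\pm s$. We thus obtain an orthogonal invariant splitting $U=U_c+U_u+U_s$. The center space $\cH_c=P_+V\times P_+H$ carries the isometric group $e^{t\cA}$. The unstable and stable spaces have dimension $\ind\bar u$, and on them $\cA\ge\nu$ and $\cA\le-\nu$, respectively, for some $\nu>0$. A direct computation gives
\begin{equation}\label{Q}
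\big|Q(U)-|U_c|^2\big|\le2|U_u|\,|U_s|.
\end{equation}
Eigenfunctions are bounded, so the unstable and stable parts of a vector $(0,g)$ are $O(\|g\|_1)$.

A \emph{passage} of length $T\in\mathbb N_0$ is a solution with $|U(t)|\le\varrho$ on $[0,T]$. The radius $\varrho\le\frac12$ will be decreased finitely many times. The constants in this section do not depend on $\varrho$, on $T$, or on the solutions.

\subsection{The difference of two solutions}

Let $U,\tilde U$ be solutions on an interval $I$ such that
\begin{equation}\label{window}
\sup_I\big(|U|+|\tilde U|\big)\le\delta\le2\varrho,\qquad |I|\,\delta^p\le1.
\end{equation}
Their difference $Y=U-\tilde U=(\xi,\xi_t)$ satisfies
\begin{equation}\label{Y}
\dot Y=\cA Y-(0,N+d),\qquad d=D(U)-D(\tilde U),
\end{equation}
where, by Taylor's formula and \ref{P1},
\begin{equation}\label{N}
N=\tfrac12f''(\bar u)(w+\tilde w)\xi+r,\qquad\|r\|\le C\delta^2|Y|.
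\end{equation}
The choice $\tilde U=0$ is allowed and gives the equation for $U$.

Let $\Theta=(d,\xi_t)\ge0$ in case \ref{D3} and $\Theta=0$ otherwise. Let $\iota=1$ in case \ref{D1} and $\iota=0$ otherwise. Finally, set
\[
M_I^2=\sup_I|Y|^2+\int_I\Theta.
\]

\begin{lemma}[Damping Estimates]\label{lem-damp}
Under \eqref{window}, we have $(d,\xi_t)\ge\Theta-C\iota\delta^p|Y|^2$ and
\[
\int_I\|d\|_{4/3}\le C(|I|\delta^p)^{1/4}M_I,\qquad\int_I\|D(U)\|_{4/3}\le C\delta.
\]
\end{lemma}

\begin{proof}
In the nonlocal cases $\|d\|\le C\delta^p|Y|$, and \ref{D2} is monotone. This gives all the claims.

In case \ref{D3} the first claim is the definition of $\Theta$. Pointwise we have $d^2\le C(|v|+|\tilde v|)^p\,d\,\xi_t$. H\"older's inequality and $2p\le p+2$ then give
\[
\|d\|_{4/3}^2\le Cb\,\Theta,\qquad b=(\|v\|_{p+2}+\|\tilde v\|_{p+2})^p.
\]
By \eqref{energy}, $\int_Ib^{(p+2)/p}\le C\delta^2$. Hence $\int_Ib\le C(|I|\delta^p)^{2/(p+2)}\le C(|I|\delta^p)^{1/2}$, and the bound on $d$ follows from the Cauchy--Schwarz inequality. For $\tilde U=0$, \eqref{energy} gives $M_I\le C\delta$, which proves the last claim.
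\end{proof}

\begin{lemma}[One Time Step]\label{lem-step}
For two passages of length $T$ and an integer $0\le m<T$, we have $M_{[m,m+1]}\le C|Y(m)|$. Moreover, with $\epsilon=C\varrho^{1/8}$,
\begin{align*}
|Y_u(m+1)|&\ge e^{\nu}|Y_u(m)|-\epsilon|Y(m)|,\\
|Y_s(m+1)|&\le e^{-\nu}|Y_s(m)|+\epsilon|Y(m)|,\\
|Y_c(m+1)|&\le|Y_c(m)|+\epsilon|Y(m)|.
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from the energy identity for $Y$ and Gronwall's inequality. By \eqref{N} and Lemma \ref{lem-damp},
\[
\int_m^{m+1}\big(\|N\|+\|d\|_1\big)\le C\varrho^{1/4}|Y(m)|.
\]
Duhamel's formula now gives the estimates for $Y_u$ and $Y_s$. For the center part, integrate
\[
\frac12\frac d{dt}|Y_c|^2=-(N,P_+\xi_t)-(d,\xi_t)+(d,P_-\xi_t)
\]
and use Lemma \ref{lem-damp} to get $|Y_c(m+1)|^2\le|Y_c(m)|^2+C\varrho^{1/4}|Y(m)|^2$.
\end{proof}

\subsection{The size of a passage}

\begin{proposition}[Polynomial Decay]\label{prop-decay}
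If a solution satisfies $|U|\le\varrho$ on $[t,t+1]$, then
\begin{equation}\label{obs}
\sup_{[t,t+1]}|U|^{p+2}\le C\int_t^{t+1}\Gamma.
\end{equation}
Every passage of length $T$ satisfies
\begin{equation}\label{decay}
|U(t)|\le C\pi(t),\qquad\pi(t):=(1+t)^{-1/p}+e^{-\nu(T-t)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $a=\sup_{[t,t+1]}|U|$, $G=\int_t^{t+1}\Gamma$ and $g=G^{1/(p+2)}$. We have
\[
\Big|\frac d{dt}\|U\|_\cH^2\Big|\le C\|U\|_\cH^2+2\Gamma,
\]
so $a^2\le C(\inf_{[t,t+1]}|U|^2+G)$. Let $\chi\ge0$ be a translate of a fixed smooth function, supported in $(t,t+1)$ and of integral one. Put $J=P_+-P_-$, which is bounded on $H$ and on $V$. Testing the equation for $w$ with $\chi Jw$ gives
\[
\int\chi\,(|L|w,w)=\int\big[\chi\,(v,Jv)+\chi'\,(v,Jw)-\chi\,(N+D,Jw)\big].
\]
By \eqref{diss} and \ref{P1}, $\int\chi|U|^2\le C(g^2+ga+a^3)$. Since $G\le Cg^2$, we conclude that $a^2\le C(g^2+ga+a^3)$. For small $\varrho$ this is \eqref{obs}.

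We continue by the method of Nakao \cite{Na}. Let $E_m=E(\bar U+U(m))-E(\bar U)$, a nonincreasing sequence with $|E_m|\le C|U(m)|^2$. By \eqref{obs}, $E_m-E_{m+1}\ge c|E_m|^{1+p/2}$. As long as $E_{m+1}>0$, this implies $E_{m+1}^{-p/2}-E_m^{-p/2}\ge c$. Hence $E_m\le C(1+m)^{-2/p}$ for all $m\le T$. The expansion of $E$ and \eqref{Q} now give
\begin{equation}\label{center}
|U(m)|\le C\big((1+m)^{-1/p}+|U_u(m)|+|U_s(m)|\big).
\end{equation}

Let $K=\max_{0\le m\le T}|U(m)|/\pi(m)$. Apply Lemma \ref{lem-step} with $\tilde U=0$, iterating forward from $0$ for $U_s$ and backward from $T$ for $U_u$. We find
\[
|U_s(m)|+|U_u(m)|\le e^{-\nu m}+e^{-\nu(T-m)}+C\epsilon K\sum_{i=0}^Te^{-\nu|m-i|}\pi(i)\le C(1+\epsilon K)\pi(m).
\]
With \eqref{center}, this yields $K\le C(1+\epsilon K)$, so $K\le C$ for small $\varrho$. The first bound of Lemma \ref{lem-step} extends \eqref{decay} to noninteger times.
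\end{proof}

\subsection{Averaging of the quadratic term}

For $Z^i=(w^i,v^i)\in\cH$ define the bounded trilinear form
\[
\cT(Z^1,Z^2,Z^3)=\frac12\int_\Omega f''(\bar u)\,w^1w^2v^3\,dx.
\]
A vector $\zeta=(w,v)\in\cH_c$ has complex coordinates $\zeta_j=\omega_j(w,\phi_j)-\mathrm i(v,\phi_j)$. Then $|\zeta|^2=\sum|\zeta_j|^2$, and $e^{t\cA}$ multiplies $\zeta_j$ by $e^{\mathrm i\omega_jt}$. We also use the weaker norm
\[
|\zeta|_-^2=\sum_j\omega_j^{-1/2}|\zeta_j|^2,
\]
which the group preserves. Since $\mathcal D(|L|^{1/8})=\mathcal D(\bA^{1/8})$, property \ref{P2} and duality give
\begin{equation}\label{weak}
|(0,P_+g)|_-\le C\|g\|_{4/3}.
\end{equation}
With $\eta$ as in \eqref{NR}, put $\beta=(1-\eta)/2\in(0,\frac12)$.

\begin{lemma}[Three Free Waves]\label{lem-free}
For $\zeta^1,\zeta^2,\zeta^3\in\cH_c$, let $W$ be the product $|\zeta^1||\zeta^2||\zeta^3|$ with any one of the three norms replaced by $|\cdot|_-$. Then $|\cT(\zeta^1,\zeta^2,\zeta^3)|\le CW$, and for every bounded interval $J$,
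\[
\Big|\int_J\cT(e^{t\cA}\zeta^1,e^{t\cA}\zeta^2,e^{t\cA}\zeta^3)\,dt\Big|\le C|J|^\beta W.
\]
\end{lemma}

\begin{proof}
The form is symmetric in its first two arguments. It is bounded by $C\|w^1\|\|w^2\|_\infty\|v^3\|$ and, by \ref{P3}, also by $C\|w^1\|_V\|w^2\|_V\|v^3\|_{V'}$. This proves the first claim.

For the second, we may assume by density that only finitely many coordinates are nonzero. Expanding in eigenfunctions bounds the integral by
\[
C\sum_{\pm}\sum_{j_1,j_2,j_3}\frac{|c_{j_1j_2j_3}|}{\omega_{j_1}\omega_{j_2}}\Big|\int_Je^{\mathrm it\vartheta}dt\Big|\,|\zeta^1_{j_1}\zeta^2_{j_2}\zeta^3_{j_3}|,\qquad\vartheta=\omega_{j_1}\pm\omega_{j_2}\pm\omega_{j_3}.
\]
Let $j\le k\le l$ be the three indices in increasing order. For all choices of signs, $|\vartheta|\ge|\omega_j+\omega_k-\omega_l|$. Also $\omega_{j_1}\omega_{j_2}\ge\omega_j\omega_k$, each $\omega_{j_i}$ is at most $\omega_l$, and
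\[
\Big|\int_Je^{\mathrm it\vartheta}dt\Big|^2\le\min\{|J|,2/|\vartheta|\}^2\le4|J|^{2\beta}|\vartheta|^{-1-\eta}.
\]
The Cauchy--Schwarz inequality in $(j_1,j_2,j_3)$ and \eqref{NR} finish the proof.
\end{proof}

The next proposition carries this bound over to nonlinear solutions. Without cancellation one would have the factor $|I|\delta$ on its right side.

\begin{proposition}[Averaging]\label{prop-avg}
If $\varrho$ is small and \eqref{window} holds, then
\[
\Big|\int_I(N,\xi_t)\,dt\Big|\le C\big(\delta^\eta+|I|\delta^2\big)M_I^2.
\]
\end{proposition}

\begin{proof}
We may assume $M_I>0$. Since $p\le2$ and $\delta\le1$, we have $|I|\le\delta^{-2}$. Therefore
\begin{equation}\label{small}
\delta|I|^\beta\le\delta^\eta.
\end{equation}

\noindent{\it Step 1. Normalization.} Let $\mathcal F$ consist of the three functions $U/\delta$, $\tilde U/\delta$, $Y/M_I$ and of all free waves $e^{t\cA}\zeta$ with $\zeta\in\cH_c$, $|\zeta|\le1$. Each $Z\in\mathcal F$ satisfies $|Z|\le1$ on $I$ and, by \eqref{Y} and \eqref{N},
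\begin{equation}\label{Z}
\dot Z=\cA Z-(0,\delta b_Z+g_Z).
\end{equation}
Here $b_Z$ is a sum of at most two products $\frac12f''(\bar u)w^1w^2$, in which $w^1,w^2$ are first components of members of $\mathcal F$. The term $g_Z$ contains the damping and the remainder $r$. Both terms vanish for free waves.

For an interval $J\subset I$ put $\mathsf g(J)=\sum_Z\int_J\|g_Z\|_{4/3}$. This quantity is additive in $J$, and $\mathsf g(I)\le C$ by Lemma \ref{lem-damp} and $|I|\delta^2\le1$.

Let $R\ge1$ be a number to be chosen, and define
\[
K=\sup\frac{\big|\int_J\cT(Z^1,Z^2,Z^3)\,dt\big|}{|J|^\beta+R\delta|J|}.
\]
The supremum runs over $Z^1,Z^2,Z^3\in\mathcal F$ and intervals $J\subset I$ of positive length. It is finite because the integrands are uniformly bounded. We shall prove $K\le C$. The constants in Steps 2 and 3 do not depend on $R$.

\smallskip
\noindent{\it Step 2. Oscillation of the profiles.} For $Z\in\mathcal F$ let $z(t)=e^{-t\cA}Z_c(t)$. By \eqref{Z},
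\[
z(t)-z(s)=-\int_s^te^{-\tau\cA}\big(0,P_+(\delta b_Z+g_Z)\big)\,d\tau.
\]
Pair the part containing $b_Z$ with a unit vector $\zeta\in\cH_c$. The result is a sum of at most two terms $\delta\int_s^t\cT(Z^1,Z^2,e^{\tau\cA}\zeta)\,d\tau$, and these are controlled by $K$. For the other part use \eqref{weak}. Hence, for $s,t\in J$,
\begin{equation}\label{osc}
|z(t)-z(s)|_-\le C\,\mathsf o(J),\qquad\mathsf o(J):=\delta K\big(|J|^\beta+R\delta|J|\big)+\mathsf g(J).
\end{equation}

\noindent{\it Step 3. Dyadic subdivision.} Fix $Z^1,Z^2,Z^3\in\mathcal F$ and $J\subset I$ with $|J|\ge1$. Apply Duhamel's formula to \eqref{Z}, forward for the stable part and backward for the unstable part. This gives $\int_J(|Z^i_s|+|Z^i_u|)\le C(1+\delta|J|)$. So replacing each $Z^i$ by $Z^i_c$ changes $\int_J\cT$ by at most $C(1+\delta|J|)$.

Bisect $J$ repeatedly until the pieces have length in $[1,2)$. For a piece $J'$ of any generation, with left endpoint $a$, put
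\[
\Xi(J')=\int_{J'}\cT\big(e^{t\cA}z^1(a),e^{t\cA}z^2(a),e^{t\cA}z^3(a)\big)\,dt.
\]
Lemma \ref{lem-free} gives $|\Xi(J)|\le C|J|^\beta$. If $J'$ has left and right halves $J'_1,J'_2$, then $\Xi(J')-\Xi(J'_1)$ and $\Xi(J'_2)$ are integrals over $J'_2$ which differ only in the time at which the profiles are frozen. Change one profile at a time, and measure its increment in $|\cdot|_-$. Lemma \ref{lem-free} and \eqref{osc} give
\[
|\Xi(J')-\Xi(J'_1)-\Xi(J'_2)|\le C|J'|^\beta\,\mathsf o(J').
\]
For a piece of the last generation, the first claim of Lemma \ref{lem-free} gives in the same way
\[
\Big|\int_{J'}\cT(Z^1_c,Z^2_c,Z^3_c)\,dt-\Xi(J')\Big|\le C\,\mathsf o(J').
\]
There are $|J|/\ell$ pieces of length $\ell$. Since $2\beta-1=-\eta$, the errors from these pieces add up to at most
\[
CK\delta|J|\big(\ell^{-\eta}+R\delta\ell^\beta\big)+C\ell^\beta.
\]
The lengths $\ell$ form a geometric sequence in $[1,|J|]$. Summing over them and using \eqref{small}, we obtain
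\begin{equation}\label{sew}
\Big|\int_J\cT(Z^1,Z^2,Z^3)\,dt\Big|\le C_1\big(|J|^\beta+\delta|J|\big)+C_1K\delta|J|\big(1+R\delta^\eta\big).
\end{equation}
After increasing $C_1\ge1$, this also holds for $|J|<1$, because the integrand is bounded.

\smallskip
\noindent{\it Step 4. Conclusion.} Take $R=4C_1$, and then $\varrho$ so small that $R(2\varrho)^\eta\le1$. Now \eqref{sew} gives $K\le C_1+K/2$, so $K\le2C_1$. Finally,
\[
(N,\xi_t)=\cT(U,Y,Y)+\cT(\tilde U,Y,Y)+(r,\xi_t).
\]
Its integral over $I$ is therefore at most $C\delta(|I|^\beta+\delta|I|)M_I^2$ in modulus, and \eqref{small} completes the proof.
\end{proof}

\subsection{Key estimates for two passages}

\begin{proposition}[Key Inequality]\label{prop-key}
There is $\theta_0\in(0,1]$ such that the following holds for small $\varrho$. Let $U,\tilde U$ be passages of length $T$, and let $0=t_0<\cdots<t_k=T$ be integers. Put $I_i=[t_{i-1},t_i]$ and $\delta_i=\sup_{I_i}(|U|+|\tilde U|)$. If $|I_i|\delta_i^p\le\theta_0$ for all $i$, then
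\[
|Y(T)|\le C\exp\Big(C\sum_{i=1}^k\epsilon_i\Big)\big(|Y(0)|+|Y_u(T)|\big),\qquad\epsilon_i=\delta_i^\eta+|I_i|\delta_i^2+\iota|I_i|\delta_i^p.
\]
\end{proposition}

\begin{proof}
Write $\mathsf d=|Y(0)|+|Y_u(T)|$ and $M_i=M_{[0,t_i]}$. Let $x_m=|Y_u(m)|$ and $y_m=|Y_c(m)|+|Y_s(m)|$. If $x_m\ge y_m$ and $m<T$, then Lemma \ref{lem-step} gives, for small $\varrho$,
\[
\max\{x_m,y_{m+1}\}\le(1+4\epsilon)x_m\le(e^\nu-2\epsilon)x_m\le x_{m+1}.
\]
By induction, $x_m\le\max\{y_m,x_T\}$ for every $m$. Hence $|Y(m)|\le2y_m+\mathsf d$. Using \eqref{Q} and Young's inequality, we deduce
\begin{equation}\label{coercive}
c|Y(m)|^2\le Q(Y(m))+C\big(|Y_s(m)|^2+\mathsf d^2\big).
\end{equation}

Let $m\le t_i$ be an integer. Lemma \ref{lem-step} gives $|Y_s(m)|\le\mathsf d+C\epsilon M_i$. The energy identity for \eqref{Y} is
\[
Q(Y(m))+2\int_0^m(d,\xi_t)=Q(Y(0))-2\int_0^m(N,\xi_t).
\]
Apply Lemma \ref{lem-damp} and Proposition \ref{prop-avg} on each interval $I_j\cap[0,m]$. With \eqref{coercive}, this yields
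\[
c|Y(m)|^2+2\int_0^m\Theta\le C\mathsf d^2+C\epsilon^2M_i^2+C\sum_{j\le i}\epsilon_jM_j^2.
\]
By the first bound of Lemma \ref{lem-step}, the maximum of the left side over $m\le t_i$ controls $M_i^2$. Moreover $\epsilon_i\le(2\varrho)^\eta+2\theta_0$. For small $\theta_0$ and $\varrho$, the terms containing $M_i^2$ can thus be absorbed, leaving
\[
M_i^2\le C\mathsf d^2+C\sum_{j<i}\epsilon_jM_j^2.
\]
The discrete Gronwall inequality gives the result.
\end{proof}

From now on we also require $(2\varrho)^p\le\theta_0$, so that intervals of length one are always admissible.

\begin{corollary}[Polynomial Stability]\label{cor-pass}
There is $b\ge0$ such that any two passages of length $T$ satisfy
\begin{align}
|Y(T)|&\le C(1+T)^b\big(|Y(0)|+|Y_u(T)|\big),\label{short}\\
|Y(T)|&\le C\big((1+T)^{-1/p}+|Y_u(T)|\big).\label{long}
\end{align}
In cases \ref{D2} and \ref{D3} with $p<2$, one can take $b=0$.
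\end{corollary}

\begin{proof}
For bounded $T$, the estimates follow from \eqref{lip} and $|Y|\le1$. So let $T$ be large enough that
\[
T_1:=T-\Big\lceil\frac2{\nu p}\ln(1+T)\Big\rceil\ge T/2.
\]
By \eqref{decay}, $|U(t)|+|\tilde U(t)|\le C(1+t)^{-1/p}$ on $[0,T_1]$. Partition this interval by
\[
t_{i+1}=\min\big\{T_1,\ t_i+\max\{1,\lfloor\theta t_i\rfloor\}\big\},
\]
and divide $[T_1,T]$ into unit intervals. For a small fixed $\theta>0$, the partition is admissible in Proposition \ref{prop-key}. It has $O(\ln T)$ intervals, and each $\epsilon_i$ is at most $3$. This proves \eqref{short}.

For every $s>0$ we have $\sum_i\delta_i^s\le C_s$. On $[0,T_1]$ this holds because the $t_i$ eventually grow geometrically. On $[T_1,T]$, \eqref{decay} bounds the sum by $C_s(1+T^{-s/p}\ln T)$. If $\iota=0$ and $p<2$, then $\epsilon_i\le\delta_i^\eta+\delta_i^{2-p}$. So $\sum\epsilon_i\le C$ and we may take $b=0$.

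Finally, apply Proposition \ref{prop-key} on $[T_1,T]$ alone. There $\epsilon_i\le3\delta_i^\eta$ in all three cases, so $|Y(T)|\le C(|Y(T_1)|+|Y_u(T)|)$. Since $|Y(T_1)|\le C(1+T)^{-1/p}$, this gives \eqref{long}.
\end{proof}

\section{Technical results: nonresonance is typical}\label{sec-generic}

Write $f_\mu(s)=f(s)+\mu s$.

\subsection{Varying the stiffness}

\begin{proposition}[Fractional Moments]\label{prop-mass}
Fix $\bar u\in V$. For almost every $\mu\in\mathbb R$, the function $\bar u$ is nonresonant for $f_\mu$, with $\eta=1/10$.
\end{proposition}

\begin{proof}
The operator $\bA+f'(\bar u)+\mu$ is injective outside a discrete set of $\mu$. It suffices to consider a compact interval $\mathcal I$ that avoids this set. On $\mathcal I$, neither $\phi_j$ nor $c_{jkl}$ depends on $\mu$, and $\omega_j(\mu)=(\lambda_j+\mu)^{1/2}$ for fixed numbers $\lambda_j$. Fix $\mu_0\in\mathcal I$. The numbers $\omega_j(\mu)$ and $\omega_j^0=\omega_j(\mu_0)$ are comparable, uniformly in $j$ and in $\mu\in\mathcal I$.

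For $\Lambda\in\{1,2,4,\dots\}$, write $j\sim\Lambda$ if $\Lambda\le\omega_j^0/\omega_1^0<2\Lambda$. Bessel's inequality and \eqref{weyl} give
\begin{equation}\label{HS}
\sum_{j\sim\Lambda',\,k\sim\Lambda}\ \sum_lc_{jkl}^2\le C\sum_{j\sim\Lambda',\,k\sim\Lambda}\int_\Omega\phi_j^2\phi_k^2\,dx\le C\Lambda'\Lambda.
\end{equation}
For $j\le k\le l$, put $\vartheta_{jkl}=\omega_j+\omega_k-\omega_l$, and let $s_{jkl}(\mu)$ be the corresponding term of \eqref{NR}.

Choose $C_0$ so large that $\omega_l^0>C_0\omega_k^0$ implies $|\vartheta_{jkl}|\ge\omega_l/2$ on $\mathcal I$. For such triples $s_{jkl}\le Cc_{jkl}^2\omega_j^{-2}\omega_k^{-2}$. By \eqref{HS}, their sum is at most $C\sum_{\Lambda'\le\Lambda}(\Lambda'\Lambda)^{-1}<\infty$.

Consider the remaining triples with $j\sim\Lambda'$ and $k\sim\Lambda$, where $\Lambda'\le\Lambda$. By \eqref{weyl}, there are at most $C\Lambda'\Lambda^2$ of them. Each satisfies
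\[
\partial_\mu\vartheta_{jkl}=\frac12\Big(\frac1{\omega_j}+\frac1{\omega_k}-\frac1{\omega_l}\Big)\ge\frac1{2\omega_j}\ge\frac c{\Lambda'}.
\]
Thus $|\vartheta_{jkl}(\mu)|\ge c|\mu-\mu_*|/\Lambda'$, where $\mu_*$ minimizes $|\vartheta_{jkl}|$ on $\mathcal I$. Consequently $\int_{\mathcal I}|\vartheta_{jkl}|^{-99/100}d\mu\le C\Lambda'$. Note that $\frac9{10}(1+\eta)=\frac{99}{100}$. Summing over these triples, and using H\"older's inequality and \eqref{HS}, we get
\begin{align*}
\sum\int_{\mathcal I}s_{jkl}^{9/10}\,d\mu
&\le C\Lambda'\sum\big(c_{jkl}^2\,\Lambda'^{-2}\Lambda^{-3/2}\big)^{9/10}\\
&\le C\Lambda'\,(\Lambda'\Lambda^2)^{1/10}\big(\Lambda'^{-1}\Lambda^{-1/2}\big)^{9/10}
=C\Lambda'^{1/5}\Lambda^{-1/4}.
\end{align*}
This is summable over dyadic $\Lambda'\le\Lambda$. Hence the sum of $s_{jkl}^{9/10}$ over all remaining triples is finite for almost every $\mu\in\mathcal I$, and then so is the sum of $s_{jkl}$.
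\end{proof}

\subsection{Varying the load}

Equilibria move with $\mu$, so Proposition \ref{prop-mass} cannot be applied to them directly. Instead we regard the equilibrium as the free parameter and the load as a function of it.

\begin{proposition}[Almost Every Load]\label{prop-load}
Fix $h_0\in H$. For almost every $\mu\in\mathbb R$ and then for $\mathbb P$-almost every $g\in H$, all solutions $\bar u\in V$ of $\bA\bar u+f_\mu(\bar u)=h_0+g$ are nonresonant for $f_\mu$.
\end{proposition}

\begin{proof}
For $y\in H$ let $u_y=\bA^{-1}(h_0+y)$. Consider the set $\mathcal X$ of pairs $(\mu,y)$ for which $u_y$ fails Definition \ref{def-nr} with source $f_\mu$ and $\eta=1/10$. The eigenvalues of $\bA+f'(u_y)$ are continuous in $y$, and an orthonormal eigenbasis can be chosen Borel measurably. So $\mathcal X$ is a Borel set. By Proposition \ref{prop-mass} and Fubini's theorem, its section $\mathcal X_\mu\subset H$ is $\mathbb P$-null for almost every $\mu$.

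Fix such a $\mu$ and put $F(y)=f_\mu(u_y)$. By \ref{P3}, $F$ is a smooth map from $H$ into the Cameron--Martin space $V$. Both $F$ and its derivative are bounded on bounded sets. Theorem \ref{thm-sard} shows that $(\mathrm{Id}+F)(\mathcal X_\mu)$ is $\mathbb P$-null.

Every solution of $\bA\bar u+f_\mu(\bar u)=h_0+g$ lies in $\mathcal D(\bA)$. It therefore equals $u_y$ for some $y$ with $y+F(y)=g$. If $g$ lies outside the null set above, then $y\notin\mathcal X_\mu$, so $\bar u$ is nonresonant.
\end{proof}

\section{Long-time dynamics}\label{sec-main}

For a relatively compact set $X\subset\cH$, let $N(X,\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ that cover $X$. Its fractal dimension is
\[
\dim_fX=\limsup_{\varepsilon\to0}\frac{\ln N(X,\varepsilon)}{\ln(1/\varepsilon)}.
\]

\subsection{Finite dimensionality: nonresonant equilibria}

\begin{theorem}[Finite Dimensionality]\label{thm-main}
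Let $n\in\{1,2\}$, $\gamma>0$, $\frac12\le q\le1$ and $h\in H$, and let Assumption \ref{ass} hold. Suppose that every undamped equilibrium is nonresonant. Then, in each of the cases \ref{D1}--\ref{D3},
\[
\dim_f\fA<\infty.
\]
In cases \ref{D2} and \ref{D3} with $q<1$, we have moreover
\begin{equation}\label{bound}
\dim_f\fA\le\sum_{(\bar u,0)\in\mathcal N}\ind\bar u+2q\,(\#\mathcal N-1).
\end{equation}
\end{theorem}

\begin{proof}
We return to the original variables. The set $\cZ$ is compact, and its points are isolated by the inverse function theorem, so it is finite. For $\bar U\in\cZ$, let $B(\bar U,s)$ be the open ball of radius $s$ in the norm $|\cdot|$ attached to $\bar U$. Choose $\varrho$ so small that Section \ref{sec-local} applies at each $\bar U$ and the closed balls of radius $\varrho$ are disjoint.

\smallskip
\noindent{\it Step 1. Orbits do not return.} We claim that there is $\varrho'\in(0,\varrho)$ such that a solution lying in $B(\bar U,\varrho')$ at times $m<m'$ stays in $B(\bar U,\varrho)$ on $[m,m']$.

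Otherwise, let $t\in(m,m')$ be its first time at distance $\varrho$. For small $\varrho'$, \eqref{lip} gives $t\ge m+1$. By \eqref{obs}, the solution loses at least $c\varrho^{p+2}$ of its energy on $[t-1,t]$. But it loses at most $C\varrho'^2$ on $[m,m']$, a contradiction for small $\varrho'$.

\smallskip
\noindent{\it Step 2. Decomposition of the attractor.} Define the compact set
\[
\cK=\fA\setminus\bigcup_{\bar U\in\cZ}B(\bar U,\varrho').
\]
For $X\subset\fA$, let $\mathcal P_{\bar U}(X)$ be the set of endpoints of passages near $\bar U$ that start in $X$, and let
\[
\mathcal O(X)=\{S(T)U:\ U\in X,\ T\in\mathbb N_0,\ S(m)U\in\cK\text{ for all integers }0<m<T\}.
\]
We also need the versions with an infinite past. Among the complete trajectories $U(\cdot)$ in $\fA$, consider those that stay in the closed $\varrho$-ball about $\bar U$ for $t\le0$. Let $\mathcal P_{\bar U}^\infty$ be the set of their values $U(0)$. Define $\mathcal O^\infty$ in the same way from those with $U(m)\in\cK$ for all integers $m<0$.

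Every point of $\fA$ is the value $U(0)$ of a complete trajectory in $\fA$. For each $\bar U\in\cZ$, take the convex hull of the integers $m\le0$ with $U(m)\in B(\bar U,\varrho')$. By Step 1, the trajectory stays in $B(\bar U,\varrho)$ on this interval, so these intervals are disjoint. At all other integers $m\le0$, the trajectory lies in $\cK$.

It follows that $\fA$ is a finite union of sets of the following kind. Start with $\mathcal O^\infty$ or some $\mathcal P_{\bar U}^\infty$, and apply finitely many of the operations $\mathcal O$ and $\mathcal P_{\bar U}$, with each $\bar U\in\cZ$ occurring at most once in total.

\smallskip
\noindent{\it Step 3. Passages.} Let $b$ be as in Corollary \ref{cor-pass}. We claim that, for nonempty $X\subset\fA$,
\begin{equation}\label{dimP}
\dim_f\mathcal P_{\bar U}^\infty\le\ind\bar u,\qquad\dim_f\mathcal P_{\bar U}(X)\le p+(1+bp)(\dim_fX+\ind\bar u).
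\end{equation}
Fix $\varepsilon\in(0,1)$. Consider first the passages of length greater than $\varepsilon^{-p}$, including those with an infinite past. Restrict each to its last $\lceil\varepsilon^{-p}\rceil$ units of time. Group them by the unstable component of the endpoint, up to precision $\varepsilon$. There are at most $C\varepsilon^{-\ind\bar u}$ groups, and by \eqref{long} the endpoints in each group form a set of diameter at most $C\varepsilon$.

Now consider the passages of length $T\le\varepsilon^{-p}$ that start in $X$, and put $\varepsilon'=\varepsilon^{1+bp}$. Group them by the integer $T$ and, up to precision $\varepsilon'$, by the starting point and the unstable component of the endpoint. There are at most
\[
C\varepsilon^{-p}\,N(X,\varepsilon')\,(\varepsilon')^{-\ind\bar u}
\]
groups. By \eqref{short}, the endpoints in each again form a set of diameter at most $C\varepsilon$. This proves \eqref{dimP}.

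\smallskip
\noindent{\it Step 4. Conclusion in cases \ref{D2} and \ref{D3}.} Here $\cK$ contains no equilibrium. By \eqref{energy} and compactness, $E(U)-E(S(1)U)\ge c>0$ on $\cK$. Since $E$ is bounded on $\fA$, the set $\mathcal O^\infty$ is empty, and the times $T$ in the definition of $\mathcal O(X)$ are bounded. Hence $\dim_f\mathcal O(X)\le\dim_fX$ by \eqref{lip}. Steps 2 and 3 now give $\dim_f\fA<\infty$. For $q<1$ we have $b=0$, and they give \eqref{bound}.

\smallskip
\noindent{\it Step 5. Conclusion in case \ref{D1}.} Now $\cK$ may contain equilibria, and we use the squeezing argument of Ladyzhenskaya \cite{La}. For $U\in\cK$ let
\[
a(t)=\gamma\big(\|A^\alpha u(t)\|^2+\|u_t(t)\|^2\big)^q
\]
be the damping coefficient along $S(t)U$. It cannot vanish identically on $[0,1]$, since then $U=0\in\cZ$. By compactness, there is $c_0>0$, independent of $U\in\cK$, such that $a\ge c_0$ on some interval $J\subset[0,1]$ of length $c_0$.

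Consider the linear equation $y_{tt}+a(t)y_t+\bA y=0$, whose energy $\mathcal E=\|(y,y_t)\|_\cH^2$ is nonincreasing. Test it with $\chi^2y$, where $\chi$ is a translate of a fixed cutoff and is supported in $J$. This gives
\[
\mathcal E(1)\le C\int_J\chi^2\mathcal E\le C\int_J\|y_t\|^2\le C\big(\mathcal E(0)-\mathcal E(1)\big).
\]
So the evolution from time $0$ to time $1$ is a strict contraction, uniformly in $U\in\cK$. It commutes with the projection $\Pi$ on the first $k$ eigenfunctions of $\bA$.

For $U,\tilde U\in\cK$, the difference $u-\tilde u$ solves this linear equation with right side
\[
(\tilde a-a)\tilde u_t+f(\tilde u)-f(u).
\]
On $[0,1]$ we have $|a-\tilde a|+\|f(u)-f(\tilde u)\|_V\le C\|U-\tilde U\|_\cH$, while $\tilde u_t$ stays in a fixed compact subset of $H$. Applying $\mathrm{Id}-\Pi$ to the right side therefore leaves a term whose norm in $H$ is $o(1)\|U-\tilde U\|_\cH$ as $k\to\infty$, uniformly in $U,\tilde U$. Hence, for some $k$ and some $\lambda<1$,
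\[
\|(\mathrm{Id}-\Pi)(S(1)U-S(1)\tilde U)\|_\cH\le\lambda\|U-\tilde U\|_\cH.
\]
Put $\lambda'=(1+\lambda)/2$, and subdivide the finite-dimensional range of $\Pi$ using \eqref{lip}. We obtain an integer $N_0$ such that $S(1)$ maps any subset of $\cK$ of diameter at most $s$ into a union of $N_0$ sets of diameter at most $\lambda's$.

By induction, the points preceded by $m$ consecutive integer times in $\cK$ are covered by $N_0^m$ sets of diameter $C\lambda'^m$. Given small $\varepsilon$, choose $m=O(\ln(1/\varepsilon))$ with $C\lambda'^m\le\varepsilon$. This covers $\mathcal O^\infty$, and the part of $\mathcal O(X)$ with $T>m$, by at most $\varepsilon^{-C}$ sets of diameter $\varepsilon$. The rest of $\mathcal O(X)$ lies in $\bigcup_{T\le m}S(T)X$, and each of these maps has Lipschitz constant at most $\varepsilon^{-C}$. Thus
\[
\dim_f\mathcal O^\infty\le C,\qquad\dim_f\mathcal O(X)\le C(1+\dim_fX).
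\]
Steps 2 and 3 complete the proof.
\end{proof}

\subsection{Finite dimensionality: almost all data}

Let $\mathcal M$ be the open interval of those $\mu$ for which $f_\mu$ satisfies Assumption \ref{ass}. If $f(s)/s\to+\infty$ as $|s|\to\infty$, then $\mathcal M=\mathbb R$. Denote by $\fA_{\mu,h}$ the attractor of \eqref{P} with source $f_\mu$ and load $h$.

\begin{theorem}[Typical Finite Dimensionality]\label{thm-generic}
Let $n\in\{1,2\}$, let Assumption \ref{ass} hold, and fix $h_0\in H$. For almost every $\mu\in\mathcal M$ the following statements hold. The exceptional sets do not depend on $\gamma>0$, $q\in[\frac12,1]$ or $\alpha\in[0,1]$.
\begin{enumerate}[label={\rm(\textbf{I.\arabic*})}]
\item\label{I1} {\bf Energy Damping.} In case \ref{D1}, $\dim_f\fA_{\mu,h}<\infty$ for every $h\in H$.
\item\label{I2} {\bf Averaged Damping and Friction.} In cases \ref{D2} and \ref{D3}, $\dim_f\fA_{\mu,h_0+g}<\infty$ for $\mathbb P$-almost every $g$. In particular, the dimension is finite for a dense set of loads in $L^2(\Omega)$.
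\item\label{I3} {\bf Uniformity in the Damping Coefficient.} In \ref{I2}, the bound \eqref{bound} holds whenever $q<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{I1} If $h\ne0$, then $\cZ$ is empty. If $h=0$, then $\cZ=\{0\}$, and $\bar u=0$ is nonresonant for almost every $\mu$ by Proposition \ref{prop-mass}. In both cases Theorem \ref{thm-main} applies.

\smallskip\noindent
\ref{I2} and \ref{I3} follow from Proposition \ref{prop-load} and Theorem \ref{thm-main}. Density holds because $\mathbb P$ has full support. The exceptional sets in Section \ref{sec-generic} do not involve the damping.
\end{proof}

\begin{remark}\label{rem-string}
In cases \ref{D2} and \ref{D3}, the positive self-adjoint operator $\bA$ enters the proofs only through \ref{P1}--\ref{P3}. These properties also hold for $\bA=-\partial_x^2$ on a bounded interval, with $V=H_0^1$. Hence Theorem \ref{thm-main} and statements \ref{I2}, \ref{I3} hold for the string
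\[
u_{tt}-u_{xx}+\gamma|u_t|^{2q}u_t+f(u)+\mu u=h
\]
and for its analogue with averaged damping.
\end{remark}

\subsection{Limits of the method}\label{sub-limits}

Once the quadratic term has been averaged, the cubic terms of the source separate orbits at a rate of order $|U|^2\lesssim t^{-1/q}$. The integral of this rate is bounded for $q<1$ and logarithmic for $q=1$. For $q>1$ it grows like a power of $t$. One would then have to control nonlinear frequency shifts and resonances of four or more waves, which \eqref{NR} does not do. The restriction $n\le2$ enters through \ref{P1} and \ref{P2}. We also make no claim about data for which some undamped equilibrium is resonant.

\appendix

\section{Auxiliary proof: the compact attractor}\label{app-A}

We prove Proposition \ref{prop-attr}. By \eqref{energy}, $E$ is a strict Lyapunov function. It is bounded on bounded sets and has bounded sublevel sets. Testing the stationary equation with $\bar u$ shows that $\mathcal N$ is bounded. By Theorem \ref{thm-grad}, it remains to prove asymptotic compactness.

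Let $U^i$ be uniformly bounded solutions on $[-T_i,0]$, with $T_i\to\infty$. By the Arzel\`a--Ascoli theorem, we may assume that $u^i$ converges locally uniformly in time in $C(\overline\Omega)$ and in $\mathcal D(A^s)$ for every $s<1$. We may also assume that $G_m=\lim_i\int_m^{m+1}\Gamma^i$ exists for every integer $m<0$. By \eqref{energy}, $\sum_mG_m<\infty$.

Put $Y=U^i-U^j=(\xi,\xi_t)$. We claim that, along a subsequence,
\begin{equation}\label{almostmono}
(D(U^i)-D(U^j),\xi_t)\ge-o(1)\qquad(i,j\to\infty),
\end{equation}
locally uniformly in time. For \ref{D2} and \ref{D3} this is monotonicity. For \ref{D1} with $\alpha<1$, the quantity $\|A^\alpha u^i\|^2$ converges, and $v\mapsto(c+\|v\|^2)^qv$ is monotone for each $c\ge0$. For $\alpha=1$, the quantity $\|Au^i\|^2+\|u_t^i\|^2$ differs from $2E(U^i)$ by convergent terms. The functions $E(U^i)$ are uniformly Lipschitz in time, so the damping coefficients converge along a subsequence. This proves \eqref{almostmono}.

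The energy identity for $Y$ now gives $\|Y(0)\|_\cH^2\le\|Y(t)\|_\cH^2+o(1)$, locally uniformly in $t\le0$. Let $\chi\ge0$ be a translate of a fixed smooth function, supported in $(m,m+1)$ and of integral one. Test the equation for $\xi$ with $\chi\xi$. Since $\xi\to0$ uniformly and the dampings are bounded in $L^1$, we get $\int\chi\|\xi\|_V^2=\int\chi\|\xi_t\|^2+o(1)$. By \eqref{diss},
\[
\limsup_{i,j\to\infty}\|Y(0)\|_\cH^2\le2\limsup_{i,j\to\infty}\int\chi\|\xi_t\|^2\le CG_m^{2/(p+2)}.
\]
Letting $m\to-\infty$ shows that $(U^i(0))$ is a Cauchy sequence.\qed

\section{Auxiliary facts on attractors and Gaussian measures}\label{app-B}

\begin{theorem}[{\cite[Corollary 7.5.7]{CL10}}]\label{thm-grad}
Suppose that an asymptotically smooth dynamical system on a Banach space has a strict Lyapunov function which is bounded above on bounded sets and has bounded sublevel sets. If its set of equilibria is bounded, then it has a compact global attractor.
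\end{theorem}

The Sard inequality of \"Ust\"unel and Zakai \cite{UZ}, \cite[Chapter 4]{UZbook} bounds the Gaussian measure of $(\mathrm{Id}+F)(X)$ by the integral over $X$ of the modulus of the Gaussian Jacobian. It applies to maps $F$ with values in the Cameron--Martin space that are continuously differentiable along that space, with Hilbert--Schmidt derivative. Injectivity of $\mathrm{Id}+F$ is not required. We use only the following consequence.

\begin{theorem}\label{thm-sard}
Let $\mathbb P$ be a nondegenerate centered Gaussian measure on a separable Hilbert space $H$, with Cameron--Martin space $V$. Let $F:H\to V$ be continuously Fr\'echet differentiable, with $F$ and $F'$ bounded on bounded sets. Then $\mathrm{Id}+F$ maps $\mathbb P$-null sets to $\mathbb P$-null sets.
\end{theorem}

Indeed, the embedding $V\subset H$ is Hilbert--Schmidt, so $F'(y)|_V$ is a Hilbert--Schmidt operator that depends continuously on $y$ in that norm. By treating one ball at a time and multiplying $F$ by a smooth cutoff, one may assume that $F$ and $F'$ are globally bounded.

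\end{document}
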